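\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coralph}[thmalph]{Corollary}
\newtheorem*{thmnonumb}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\supp}{supp}

\title[Submersions and Intermediate Ricci Curvature]{Why Do Riemannian Submersions Fail to Preserve Positive Intermediate Ricci Curvature?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
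El-Hasan, Phelan, and Wilhelm proved that if $\pi:M\to B$ is a Riemannian submersion and $M$ is compact with $\ric_k>0$ for some $k\geq\dim B\geq2$, then a $C^1$-small change of the metrics gives $B$ Ricci curvature of both signs, while $\pi$ stays Riemannian and $M$ keeps $\ric_k>0$. We give a short proof of their theorem, including its quantitative conclusions. The new metrics are explicit and are built from a single function. Their verification uses only the coordinate formula for curvature and the fact that every $(k+1)$-plane tangent to $M$ contains a vertical line.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Gray and O'Neill \cite{Gray,ONeill}, the base of a Riemannian submersion inherits every lower bound on the sectional curvature of the total space. Ricci curvature behaves differently.

\begin{thmnonumb}[Pro--Wilhelm, \cite{PW}]
The bases of Riemannian submersions from compact manifolds of positive Ricci curvature have no common lower Ricci curvature bound.
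\end{thmnonumb}

El-Hasan, Phelan, and Wilhelm located the transition between these two behaviors on the following scale of curvature conditions.

\begin{defn}
For a compact Riemannian $n$-manifold $(M,g)$ and $1\leq k\leq n-1$, set
\[
\min\ric_k(g):=\min\sum_{i=1}^k\sec_g(u,v_i),
\]
where the minimum is over all orthonormal tuples $(u,v_1,\dots,v_k)$ at all points of $M$. If this number is positive, we write $\ric_k(g)>0$ and say that $g$ has \emph{positive $k^{\text{th}}$-intermediate Ricci curvature}.
\end{defn}

The extreme cases $k=1$ and $k=n-1$ are positive sectional and positive Ricci curvature. The transition occurs when $k$ reaches the dimension of the base.

\begin{thmalph}[El-Hasan--Phelan--Wilhelm, \cite{EPW}]\label{thmA}
Suppose that $\pi:(M^n,g_M)\to(B^b,g_B)$ is a Riemannian submersion, $M$ is compact, $b\geq2$, and $\ric_k(g_M)>0$.
\begin{enumerate}
\item For $k<b$, it follows that $\ric_k(g_B)>0$.
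\item For $k\geq b$, it does not follow that $g_B$ has positive Ricci curvature.
\end{enumerate}
\end{thmalph}

The first part is immediate from the Gray--O'Neill Equation. The second is a consequence of the main result of \cite{EPW}, of which this note gives a simpler proof.

\begin{thmalph}[El-Hasan--Phelan--Wilhelm, \cite{EPW}]\label{thmB}
Suppose that $\pi:(M^n,g_M)\to(B^b,g_B)$ is a Riemannian submersion, $M$ is compact, and $\ric_k(g_M)>0$, where $2\leq b\leq k\leq n-1$. Given $\epsilon,K>0$ and $p\in B$, there are smooth metrics $\tilde g_M$ and $\tilde g_B$ such that
\begin{enumerate}
\item $\pi:(M,\tilde g_M)\to(B,\tilde g_B)$ is a Riemannian submersion;
\item $\ric_k(\tilde g_M)>0$, and $\min\ric_k(\tilde g_M)\geq\min\ric_k(g_M)-\epsilon$;
\item the Ricci curvature of $\tilde g_B$ takes both signs, and every sectional curvature of $\tilde g_B$ at $p$ is less than $-K$;
\item $\norm{\tilde g_M-g_M}_{C^1}<\epsilon$ and $\norm{\tilde g_B-g_B}_{C^1}<\epsilon$.
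\end{enumerate}
\end{thmalph}

Taking $k=n-1$ gives a density statement.

\begin{coralph}[\cite{EPW}]\label{corC}
Fix a submersion $\pi:M^n\to B^b$ with $M$ compact and $2\leq b<n$. Among the metrics of positive Ricci curvature on $M$ that make $\pi$ Riemannian, those that induce Ricci curvature of both signs on $B$ are $C^1$-dense.
\end{coralph}

Like the original construction, ours respects symmetry.

\begin{coralph}[\cite{EPW}]\label{corD}
If the map $\pi$ in Theorem \ref{thmB} is the quotient map of a free isometric action of a group $G$, then $\tilde g_M$ can be taken to be $G$-invariant.
\end{coralph}

The proof in \cite{EPW}, the only earlier one we know of, changes the base conformally by one function and warps the fibers by another. The two functions live on nested scales and are governed by eight constants. Their effect is estimated through the fundamental tensors of $\pi$, the warping formulas of Gromoll and Walschap \cite{GW}, and an eigenvalue criterion of Reiser and Wraith \cite{RW}. A positive Ricci curvature on $B$ is then supplied by Theorem 2 of \cite{PW}.

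We need none of these tools. Write $g_M=\pi^*g_B+g_\V$, where $g_\V$ is the vertical part of the metric. For $a\in\R$, our deformation is
\begin{equation}\label{metrics}
g_B^t:=g_B+a\,df_t\otimes df_t,
\qquad
g_M^t:=\pi^*g_B^t+\bigl(1-4n|a|\,f_t\circ\pi\bigr)g_\V,
\end{equation}
where, in coordinates $x$ centered at $p$, the function $f_t$ is a fixed cutoff times the convex function $t\sqrt{t^2+|x|^2}$. As $t\to0$, this adds $a$ to the sectional curvatures of $B$ at $p$. If $H$ denotes the Hessian of $f_t\circ\pi$, then, up to errors of order $t$, the change of the base lowers $\sum_i\sec(u,v_i)$ by at most $2k|a|H(u,u)$, while the warping raises it by at least $2n|a|H(u,u)$. One function suffices because the loss is quadratic in $H$, and so is controlled by the same quantity $H(u,u)$ as the gain. Since $a$ may have either sign, the same deformation also produces the positive Ricci curvature on $B$.

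\begin{remark}
The idea of paying for negative curvature on the base by warping the fibers comes from \cite{PW} and \cite{EPW}. That the curvature of a $C^1$-small deformation can be read off from its second derivatives is a familiar principle; see Lemma 3.1 of Petersen and Wilhelm \cite{PeW}, and compare the local flexibility theorem of B\"ar and Hanke \cite{BH}. The effect of the term $df\otimes df$ on curvature is the classical Gauss equation for a graph. The dimension count in Section \ref{count} is a version, for arbitrary frames, of one made in Section 6 of \cite{EPW} for frames of horizontal and vertical vectors. Everything that Theorem \ref{thmB} requires is proved below.
\end{remark}

Section \ref{prelim} fixes notation, proves Part 1 of Theorem \ref{thmA}, and computes the curvature of deformations like \eqref{metrics}. Section \ref{construction} constructs $f_t$, and Section \ref{base} treats the base. Section \ref{count} contains the one step that uses $k\geq b$. Section \ref{total} treats the total space and completes the proofs.

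\section{Notation and Preliminary Results}\label{prelim}

Throughout, $\pi:(M^n,g_M)\to(B^b,g_B)$ is a Riemannian submersion of compact manifolds with $2\leq b<n$, and $\V=\ker d\pi$. The tensor $g_\V=g_M-\pi^*g_B$ is nonnegative and agrees with $g_M$ on $\V$.

For a metric $g$ we put $\curv_g(u,v):=g(R(u,v)v,u)$, which is $\sec_g(u,v)$ when $u,v$ are $g$-orthonormal. For symmetric bilinear forms $\alpha$ and $\beta$ we put
\begin{equation}\label{KN}
(\alpha\circ\beta)(u,v):=\tfrac12\alpha(u,u)\beta(v,v)+\tfrac12\alpha(v,v)\beta(u,u)-\alpha(u,v)\beta(u,v).
\end{equation}
This is their Kulkarni--Nomizu product evaluated on $(u,v,v,u)$.

We measure $C^r$-norms in fixed finite atlases whose charts extend past the closures of their domains. By compactness, another such atlas or a background metric gives equivalent norms. We write $O(t)$ for a quantity of size at most $Ct$ for small $t>0$, where $C$ is independent of $t$, of the point, and of any tangent vectors involved, as long as these stay in a bounded set.

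\subsection{The range $k<b$}
The Gray--O'Neill Equation \cite{Gray,ONeill} implies that the sectional curvature of a plane in $TB$ is at least that of any of its horizontal lifts. When $k<b$, we lift an orthonormal tuple $(u,v_1,\dots,v_k)$ from $B$ to $M$ and add these inequalities to get $\min\ric_k(g_B)\geq\min\ric_k(g_M)$. This proves Part 1 of Theorem \ref{thmA}.

\subsection{Curvature under $C^1$-small changes}
In a chart, we extend tangent vectors $u,v$ to constant vector fields and write $f_u:=\partial_uf$ and $D^2f(u,v):=f_{uv}$.

\begin{lemma}\label{curvlemma}
Fix a compact Riemannian manifold $(N,g)$, a smooth symmetric $(0,2)$-tensor $P$ on $N$, and $a\in\R$. Let $f=f_t$ be smooth functions, bounded in $C^2$, with $\norm{f}_{C^1}=O(t)$, and set
\[
g^t:=g+a\,df\otimes df-fP.
\]
Then $\norm{g^t-g}_{C^1}=O(t)$, so $g^t$ is a metric for small $t$, and in each chart
\[
\curv_{g^t}=\curv_g+a\,D^2f\circ D^2f+D^2f\circ P+O(t).
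\]
\end{lemma}

\begin{proof}
The first claim follows from the product rule. Since $[u,v]=0$,
\[
\curv_g(u,v)=\partial_u\,g(\nabla_vv,u)-\partial_v\,g(\nabla_uv,u)+\bigl[g(\nabla_uv,\nabla_uv)-g(\nabla_uu,\nabla_vv)\bigr].
\]
By the Koszul formula, the terms outside the bracket add up to
\[
L(g):=\partial_u\partial_v\,g(u,v)-\tfrac12\partial_u^2\,g(v,v)-\tfrac12\partial_v^2\,g(u,u),
\]
which is linear in $g$. The bracket is a smooth function of the coefficients of $g$ and their first derivatives, so it changes by $O(t)$ when $g$ is replaced by $g^t$. Hence
\[
\curv_{g^t}(u,v)=\curv_g(u,v)+aL(df\otimes df)-L(fP)+O(t).
\]
The product rule gives $L(fP)=-(D^2f\circ P)(u,v)+O(t)$. In $L(df\otimes df)$ the third derivatives cancel:
\begin{align*}
L(df\otimes df)&=(f_uf_v)_{uv}-\tfrac12(f_v^2)_{uu}-\tfrac12(f_u^2)_{vv}\\
&=(f_{uuv}f_v+f_{uu}f_{vv}+f_{uv}^2+f_uf_{uvv})-(f_{uv}^2+f_vf_{uuv})-(f_{uv}^2+f_uf_{uvv})\\
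&=f_{uu}f_{vv}-f_{uv}^2=(D^2f\circ D^2f)(u,v).\qedhere
\end{align*}
\end{proof}

\section{Construction of the Function and the Metrics}\label{construction}

Fix a point $p\in B$, an open neighborhood $U$ of $p$, and $a\in\R$.

\begin{lemma}\label{function}
For $0<t<1$ there are smooth functions $f_t$ and symmetric $(0,2)$-tensors $H_t$ on $B$ such that
\begin{enumerate}
\item $\supp f_t\subset U$, $\ df_t|_p=0$, and $\norm{f_t}_{C^1}=O(t)$;
\item $0\leq H_t\leq2g_B$, and $H_t=g_B$ at $p$;
\item $D^2f_t=H_t+O(t)$ and $D^2(f_t\circ\pi)=\pi^*H_t+O(t)$ in the charts of $B$ and $M$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
After shrinking $U$, choose coordinates $x=(x^1,\dots,x^b)$ on $U$ such that $x(p)=0$ and $\sum_i dx^i\otimes dx^i$ is equal to $g_B$ at $p$ and at most $2g_B$ on $U$. Fix a smooth $\chi:B\to[0,1]$ that is supported in $U$ and equal to $1$ near $p$.

On $\R^b$, put $\rho:=\sqrt{t^2+|x|^2}$ and $\phi_t:=t\rho$. Then
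\[
\partial_i\phi_t=t\,\frac{x^i}{\rho}
\qquad\text{and}\qquad
\partial_i\partial_j\phi_t=\frac t\rho\Bigl(\delta_{ij}-\frac{x^ix^j}{\rho^2}\Bigr).
\]
Since $t\leq\rho$ and $|x|\leq\rho$, the matrix $(\partial_i\partial_j\phi_t)$ lies between $0$ and the identity, and it is the identity at $x=0$. Also $\phi_t$ and $\partial_i\phi_t$ are $O(t)$ on bounded sets. So (1) and (2) hold for
\[
f_t:=\chi\,\phi_t(x)
\qquad\text{and}\qquad
H_t:=\chi\sum_{i,j}\partial_i\partial_j\phi_t(x)\,dx^i\otimes dx^j,
\]
both extended by zero. For (3), differentiate $f_t$ or $f_t\circ\pi$ twice by the product and chain rules. The terms containing second derivatives of $\phi_t$ make up $H_t$ or $\pi^*H_t$. Every other term is $\phi_t$ or $\partial_i\phi_t$ times a bounded factor that does not depend on $t$.
\end{proof}

Now define $g_B^t$ and $g_M^t$ by \eqref{metrics}. With $F_t:=f_t\circ\pi$, the second formula reads
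\begin{equation}\label{upstairs}
g_M^t=g_M+a\,dF_t\otimes dF_t-4n|a|F_t\,g_\V.
\end{equation}
By Lemma \ref{function}, the functions $f_t$ and $F_t$ are $O(t)$ in $C^1$ and bounded in $C^2$. So Lemma \ref{curvlemma} applies on $B$ with $P=0$ and on $M$ with $P=4n|a|g_\V$. In particular,
\begin{equation}\label{C1}
\norm{g_B^t-g_B}_{C^1}=O(t)
\qquad\text{and}\qquad
\norm{g_M^t-g_M}_{C^1}=O(t),
\end{equation}
and both tensors are metrics for small $t$. By \eqref{metrics}, the original horizontal distribution is $g_M^t$-orthogonal to $\V$, and on it $g_M^t=\pi^*g_B^t$. Thus $\pi:(M,g_M^t)\to(B,g_B^t)$ is a Riemannian submersion.

\section{Verification on the Base}\label{base}

\begin{prop}\label{baseprop}
The metric $g_B^t$ agrees with $g_B$ outside $U$, and on every plane in $T_pB$,
\[
\sec_{g_B^t}=\sec_{g_B}+a+O(t).
\]
\end{prop}

\begin{proof}
Since $df_t$ vanishes outside $U$ and at $p$, the two metrics agree there. By Lemmas \ref{curvlemma} and \ref{function}, $\curv_{g_B^t}=\curv_{g_B}+a\,g_B\circ g_B+O(t)$ at $p$. Finally, $g_B\circ g_B=1$ on orthonormal pairs.
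\end{proof}

\section{A Dimension Count}\label{count}

\begin{lemma}\label{algebra}
Let $m\in M$, and let $H$ be a symmetric bilinear form on $T_mM$ with $0\leq H\leq2g_M$ and $H(\V,\cdot)=0$. If $k\geq b$ and $u,v_1,\dots,v_k\in T_mM$ are $g_M$-orthonormal, then
\[
0\leq\sum_{i=1}^k(H\circ H)(u,v_i)\leq2k\,H(u,u)
\qquad\text{and}\qquad
\sum_{i=1}^k(H\circ g_\V)(u,v_i)\geq\tfrac12H(u,u).
\]
\end{lemma}

\begin{proof}
If $\alpha,\beta\geq0$, then $\alpha\circ\beta\geq0$, since by the Cauchy--Schwarz inequality
\[
\alpha(u,v)\beta(u,v)\leq\sqrt{\alpha(u,u)\beta(v,v)}\sqrt{\alpha(v,v)\beta(u,u)}\leq\tfrac12\alpha(u,u)\beta(v,v)+\tfrac12\alpha(v,v)\beta(u,u).
\]
Hence $0\leq(H\circ H)(u,v_i)\leq H(u,u)H(v_i,v_i)\leq2H(u,u)$, which gives the first claim.

For the second, let $W:=\operatorname{span}\{u,v_1,\dots,v_k\}$. Then $Q(w):=(H\circ g_\V)(u,w)$ is a nonnegative quadratic form on $W$ with $Q(u)=0$. Since $\dim W=k+1>b$, the map $d\pi|_W$ has a kernel, so $W$ contains a vertical unit vector $e$. Computing the trace of $Q$ in the basis $u,v_1,\dots,v_k$ and in an orthonormal basis containing $e$, we get
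\[
\sum_{i=1}^kQ(v_i)=\operatorname{tr}Q\geq Q(e)=\tfrac12H(u,u).
\]
The last equality is \eqref{KN} with $H(e,\cdot)=0$ and $g_\V(e,e)=1$.
\end{proof}

\section{Verification on the Total Space}\label{total}

\begin{prop}\label{totalprop}
For $b\leq k\leq n-1$,
\[
\min\ric_k(g_M^t)\geq\min\ric_k(g_M)-O(t).
\]
\end{prop}

\begin{proof}
The tensor $H:=\pi^*H_t$ satisfies the hypotheses of Lemma \ref{algebra} at every point. By \eqref{upstairs} and Lemmas \ref{curvlemma} and \ref{function},
\begin{equation}\label{curvM}
\curv_{g_M^t}=\curv_{g_M}+a\,H\circ H+4n|a|\,H\circ g_\V+O(t).
\end{equation}
Let $(u',v_1',\dots,v_k')$ be any $g_M^t$-orthonormal tuple. By \eqref{C1}, the Gram--Schmidt process moves it by $O(t)$ to a $g_M$-orthonormal tuple $(u,v_1,\dots,v_k)$. This changes the right side of \eqref{curvM} only by $O(t)$, because its first three terms are polynomials in the vectors with coefficients bounded independently of $t$. So by Lemma \ref{algebra},
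\begin{align*}
\sum_{i=1}^k\sec_{g_M^t}(u',v_i')
&\geq\sum_{i=1}^k\sec_{g_M}(u,v_i)-2k|a|H(u,u)+2n|a|H(u,u)-O(t)\\
&\geq\min\ric_k(g_M)-O(t).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We may assume that $\epsilon<\min\ric_k(g_M)$. Choose a point $q\neq p$ in $B$ and disjoint open neighborhoods $U_p$ and $U_q$ of $p$ and $q$, and let $\Lambda:=K+1+\max|\sec_{g_B}|$.

Apply the construction of Section \ref{construction} at $p$, with $U=U_p$ and $a=-\Lambda$, and fix a small $t$. Then apply it to the resulting Riemannian submersion at $q$, with $U=U_q$ and $a=\Lambda$, to obtain $\tilde g_M$ and $\tilde g_B$. By \eqref{C1} and Propositions \ref{baseprop} and \ref{totalprop}, in each step we can take $t$ so small that both metrics move by less than $\epsilon/2$ in $C^1$, $\min\ric_k$ drops by less than $\epsilon/2$, and the error in Proposition \ref{baseprop} has size less than $1$. This gives Conclusions (1), (2), and (4).

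Each step changes the base metric only in its own neighborhood. So the sectional curvatures of $\tilde g_B$ are all less than $-K$ at $p$ and all greater than $K$ at $q$. Since $b\geq2$, its Ricci curvature is negative at $p$ and positive at $q$, which gives Conclusion (3).
\end{proof}

Part 2 of Theorem \ref{thmA} and Corollary \ref{corC} follow at once. For Corollary \ref{corD}, let $\gamma$ be an isometry of $g_M$ with $\pi\circ\gamma=\pi$. Then $\gamma$ preserves $F_t$ and $g_\V=g_M-\pi^*g_B$, so by \eqref{upstairs} it is an isometry of $g_M^t$. Applying this in both steps shows that $\tilde g_M$ is $G$-invariant.

\end{document}
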